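\documentclass[11pt,fleqn]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\providecommand{\RR}{{\mathbb{R}}}
\providecommand{\QED}{{\hfill{} $\Box$}}
\providecommand{\sm}{{C^\infty}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title{A Short Proof of the Hypoelliptic Index Formula\\ for Foliated Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{center}{\bf Abstract}\end{center}
In [vE1] van Erp showed that the Atiyah-Singer formula gives the index of any differential operator on a closed foliated manifold whose weighted principal symbol is invertible.
We prove this theorem by writing down a path of Fredholm operators with a common domain.
The path is polynomial in its parameter. It starts at the given operator and ends at the product of an elliptic operator and a self-adjoint one.
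Besides the elliptic index theorem, the proof uses only textbook rules for pseudodifferential operators.

}

\section{Introduction}

In [vE1] van Erp solved the index problem for a class of hypoelliptic operators on a closed foliated manifold.
These are the operators whose principal symbol is invertible when each derivative transversal to the leaves is counted twice.
His proof is a reduction to the theorem of Atiyah and Singer by noncommutative geometry.
It constructs a tangent groupoid adapted to the foliation, and shows that a family of graph projections defines a class in the $K$-theory of the groupoid $C^*$-algebra.
This is the hardest step, and for it [vE1] refers to [vE2].
A second groupoid then serves to compare the resulting index map with the elliptic one.

Much more general theorems have been obtained since.
Perrot and Rodsphon [PR] prove an equivariant formula for foliations by cyclic cohomology, working in the calculus of Connes and Moscovici [CM].
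Ewert [Ew], Goffeng and Kuzmin [GK], Kasparov [Ka] and Mohsen [Mo] treat filtered manifolds and wider settings by means of the $K$-theory and $K$-homology of operator algebras.

The purpose of this paper is to show that the theorem of [vE1] follows from the elliptic one by the homotopy invariance of the Fredholm index.
We deform the given operator $P$ to a product $TL^k$.
Here $T$ is an elliptic operator of order zero whose symbol agrees with the weighted symbol of $P$ on the unit sphere bundle, and $L$ is formally self-adjoint.
Every operator on the path is a classical pseudodifferential operator, and their closures all have the same domain.
The path is a polynomial in the parameter, so its continuity needs no argument.
That it consists of Fredholm operators comes down to the one-line inequality (\ref{eqKey}).
We need no groupoids, operator algebras or cyclic cocycles, and no result of [vE1] or [vE2].

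Several of the ingredients are old.
H\"ormander [H\"o2] extended the elliptic index formula to hypoelliptic operators of type $(\rho,\delta)$ with $1-\rho\le\delta<\rho$, a condition that excludes the operators studied here.
Our parametrix is obtained by his construction in [H\"o1], and our weights are those that Boutet de Monvel [Bo] used for operators with double characteristics.
The closest precedent for the deformation is the extended Heisenberg calculus of Epstein, Melrose and Mendoza on contact manifolds (see [EM], [vE3]), where classical and Heisenberg symbols belong to one algebra and can be deformed inside it.
In the same spirit is a remark of Epstein, recorded in [vE4], that the index of second order operators on contact manifolds can be found by deforming them to Toeplitz operators.
What we contribute is the explicit path of Section \ref{secPath}, which makes it unnecessary to construct an extended calculus. We have not found this path in the literature.

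\section{The Statement of the Index Formula}

Let $M$ be a closed manifold of dimension $n=p+q$, let $H\subseteq TM$ be an integrable sub-bundle of rank $p$, and put $N=TM/H$.
By a {\em chart} we always mean a coordinate system in which $\partial_1,\ldots,\partial_p$ span $H$, together with trivializations of the vector bundles under discussion.
A differential operator $P\colon \sm(E)\to\sm(F)$ has {\em weighted order} at most $d$ if in every chart
\[ P=\sum_{\|\alpha\|\le d}a_\alpha(x)\partial^\alpha,\qquad
\|\alpha\|=\sum_{j\le p}\alpha_j+2\sum_{j>p}\alpha_j.\]
Its {\em weighted principal symbol} is
\begin{equation}\label{eqSymbol}
\sigma_H(P)(x,\xi)=\sum_{\|\alpha\|=d}a_\alpha(x)(i\xi)^\alpha .
\end{equation}
This is a function on $H^*\oplus N^*$ with values in ${\rm Hom}(E,F)$.

To regard it as a function on $T^*M$, fix any splitting $TM=H\oplus N$, and write $\xi=(\xi_H,\xi_N)$ for the restrictions of a covector to the two summands.
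In a chart $N$ is spanned by vector fields $\partial_j+\sum_{l\le p}c_{jl}(x)\partial_l$ with $j>p$.
So in cotangent coordinates $\sigma_H(P)$ is obtained from (\ref{eqSymbol}) by the substitution
\begin{equation}\label{eqSub}
\xi_j\mapsto \xi_j+\sum_{l\le p}c_{jl}(x)\xi_l\qquad (j>p).
\end{equation}
We also fix a Riemannian metric for which $H\perp N$, and Hermitian metrics on $E$ and $F$.

An operator $\sm(E)\to\sm(F)$ is called {\em Fredholm} if its $L^2$ closure has closed range and finite dimensional kernel and cokernel. Its index is that of the closure.
The theorem of Atiyah and Singer [AS1], [AS3] says that a classical elliptic pseudodifferential operator $T$ of order $\ge 0$ is Fredholm, with
\begin{equation}\label{eqAS}
{\rm Index}\,T=\int_{T^*M}{\rm Ch}(\sigma(T))\wedge{\rm Td}(M).
\end{equation}
Here ${\rm Ch}$ is applied to the class of the principal symbol in $K^0(T^*M)$, ${\rm Td}(M)$ is the Todd class of $TM\otimes\mathbb{C}$, and the customary sign is absorbed in the orientation of $T^*M$.
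The theorem to be proved is the following.

\begin{theorem}[van Erp]\label{thmMain}
Let $(M,H)$ be a closed foliated manifold, and let $P\colon\sm(E)\to\sm(F)$ be a differential operator such that $\sigma_H(P)(x,\xi)$ is invertible for all $\xi\ne0$.
Then $P$ is Fredholm, and
\[ {\rm Index}\,P=\int_{T^*M}{\rm Ch}(\sigma_H(P))\wedge{\rm Td}(M).\]
\end{theorem}
For $q=0$ this is (\ref{eqAS}), so we assume $q>0$.
Since $\sigma_H(P)$ is invertible at covectors $(0,\xi_N)\ne 0$, the sum (\ref{eqSymbol}) contains a purely transversal monomial.
The weighted order of $P$ is therefore even, and we write $d=2k$.

\section{The Weight of a Classical Operator}

We need a way to measure ordinary order and weighted order together.
Choose a smooth positive function $\lambda$ on $T^*M$ with $\lambda=|\xi|$ for $|\xi|\ge1$, and put
\[ \ell=|\xi_H|^2+\lambda,\qquad\mbox{so that}\qquad \lambda\le\ell\le C\lambda^2 .\]
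A {\em weight} is a function $w=\lambda^\mu\ell^\nu$ with $\mu,\nu\in\RR$.
In a chart $U$, let $S(w)$ be the space of smooth matrix valued functions $a$ on $U\times\RR^n$ such that
\[ |\partial_x^\beta\partial_\xi^\alpha a(x,\xi)|\le C_{\alpha,\beta,K}\;w\,\lambda^{-|\alpha|/2}\qquad(x\in K)\]
for all $\alpha,\beta$ and all compact $K\subset U$.
The Leibniz rule gives $S(w)S(w')\subseteq S(ww')$.
Every $S(w)$ lies between $S(\lambda^{-m})$ and $S(\lambda^m)$ when $m$ is large.

The space $S(\lambda^m)$ is H\"ormander's class $S^m_{1/2,0}$ on an open subset of $\RR^n$.
We use four standard facts about this class ([H\"o1]; [Sh], Chapter I). None of them involves a change of coordinates.
The sign $\equiv$ denotes equality modulo smoothing operators.
\begin{enumerate}
\item[(i)] For $a\in S(\lambda^m)$ the kernel of $a(x,D)$ is smooth off the diagonal, and it is smooth everywhere if $a\in\bigcap_m S(\lambda^m)$.
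After adding a smoothing operator we may, and always do, take $a(x,D)$ properly supported. It then acts continuously on smooth functions and on distributions.
\item[(ii)] If $a\in S(\lambda^m)$ and $b\in S(\lambda^{m'})$, then $a(x,D)b(x,D)\equiv c(x,D)$, where for every $J$
\[ c-\sum_{|\alpha|<J}\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha a\;\partial_x^\alpha b\;\in\; S(\lambda^{m+m'-J/2}).\]
\item[(iii)] Given $e_j\in S(\lambda^{-j/2})$ for $j\ge0$, there is $e\in S(1)$ with $e-\sum_{j<J}e_j\in S(\lambda^{-J/2})$ for every $J$.
\item[(iv)] If $a\in S(1)$ and $\phi,\psi\in C_c^\infty(U)$, then $\psi\,a(x,D)\,\phi$ is bounded on $L^2$.
\end{enumerate}
Suppose that $a\in S(w)$ and $b\in S(w')$ in (ii).
The term with index $\alpha$ then lies in $S(ww'\lambda^{-|\alpha|/2})$. Taking $J$ large, we get
\begin{equation}\label{eqProduct}
c\in S(ww'),\qquad c-ab\in S(ww'\lambda^{-1/2}).
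\end{equation}

\begin{definition}
Let $A\colon\sm(E)\to\sm(F)$ be a classical pseudodifferential operator, and $s$ a smooth function on $T^*M$ with values in ${\rm Hom}(E,F)$.
We say that $A$ has {\em weight} $w$ and {\em leading symbol} $s$ if, in every chart, the full symbol $a$ of $A$ satisfies
\[ a\in S(w),\qquad a-s\in S(w\lambda^{-1/2}).\]
\end{definition}
Three rules follow.
When operators of the same weight are added, the leading symbols add.
When operators are composed, the weights multiply and so do the leading symbols, by (\ref{eqProduct}).
Finally, if $w\le Cw'$, an operator of weight $w$ also has weight $w'$, with the same leading symbol.
All our operators will be built by these rules from the following two kinds.

\begin{proposition}\label{propExamples}
{\rm (a)} A classical operator of order $m$ has weight $\lambda^m$. Any smooth function that equals its principal symbol for $|\xi|\ge1$ is a leading symbol.

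{\rm (b)} A differential operator $A$ of weighted order $m$ has weight $\ell^{m/2}$ and leading symbol $\sigma_H(A)$.
\end{proposition}
{\bf Proof.}
Part (a) holds because $S^m_{1,0}\subseteq S(\lambda^m)$ and $S^{m-1}_{1,0}\subseteq S(\lambda^{m-1/2})$.

For (b), let $j\le p$. Since $\partial_j$ is tangent to $H$, we have $|\xi_j|\le C|\xi_H|\le C\ell^{1/2}$ over compact sets.
Also $1\le\ell^{1/2}\lambda^{-1/2}$, and hence $\xi_j\in S(\ell^{1/2})$.
For $j>p$ we have $\xi_j\in S(\lambda)\subseteq S(\ell)$.
Thus $\xi^\alpha\in S(\ell^{\|\alpha\|/2})$ for all $\alpha$.
By (\ref{eqSymbol}) and (\ref{eqSub}), the full symbol of $A$ differs from $\sigma_H(A)$ by monomials with $\|\alpha\|\le m-1$.
These lie in $S(\ell^{(m-1)/2})\subseteq S(\ell^{m/2}\lambda^{-1/2})$.

\QED

\section{Fredholm Theory on a Fixed Domain}

From now on $w=\ell^k$.
We call an operator of weight $w$ {\em $w$-elliptic} if it has a leading symbol $s$ that is invertible for $|\xi|\ge1$ and satisfies $|s^{-1}|\le C/w$ there.

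\begin{proposition}\label{propFredholm}
Let $A\colon\sm(E)\to\sm(F)$ be $w$-elliptic, and let $W$ be the Hilbert space $\{u\in L^2(E): Au\in L^2(F)\}$ with the graph norm. Then:
\begin{enumerate}
\item[{\rm (a)}] every operator $B$ of weight $w$ on sections of $E$ is bounded from $W$ to $L^2$;
\item[{\rm (b)}] $\sm(E)$ is dense in $W$, so that $W$ is the domain of the closure of $A$;
\item[{\rm (c)}] $A\colon W\to L^2(F)$ is Fredholm.
\end{enumerate}
\end{proposition}
{\bf Proof.}
We first work in a chart, where $A$ has full symbol $a$.
Let $\chi$ be a smooth function on $T^*M$ that is $0$ for $|\xi|\le1$ and $1$ for $|\xi|\ge2$.
Repeated use of $\partial(s^{-1})=-s^{-1}(\partial s)s^{-1}$ shows that $g=\chi s^{-1}$ belongs to $S(1/w)$.
By (\ref{eqProduct}),
\[ a(x,D)g(x,D)\equiv 1-h(x,D),\qquad h\in S(\lambda^{-1/2}).\]
Apply (iii) to the symbols of the powers $h(x,D)^j$ to obtain $e\in S(1)$.
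Then $g(x,D)e(x,D)$ is a right inverse of $a(x,D)$ modulo smoothing operators, and its symbol is in $S(1/w)$.
A left inverse is found in the same way.

Now cover $M$ by finitely many charts $U_i$, with right inverses $Q_i$ and left inverses $Q_i'$.
Take a partition of unity $\phi_i\in C_c^\infty(U_i)$, and functions $\psi_i\in C_c^\infty(U_i)$ equal to $1$ near the support of $\phi_i$. Put
\[ Q=\sum\psi_iQ_i\phi_i,\qquad Q'=\sum\phi_iQ_i'\psi_i.\]
Let $B$ have weight $w$, with full symbol $b_i$ in $U_i$.
Because all kernels are smooth off the diagonal,
\[ BQ\equiv\sum\psi_i\,b_i(x,D)Q_i\,\phi_i .\]
The symbol of $b_i(x,D)Q_i$ is in $S(1)$ by (\ref{eqProduct}), so $BQ$ is bounded on $L^2$ by (iv).
The cases $B=1$ and $B=A$ show that $Q$ is bounded from $L^2(F)$ to $W$.
For $B=A$ the formula also gives $AQ\equiv1$.
Likewise $Q'A\equiv1$, and so $Q\equiv Q'AQ\equiv Q'$.
We conclude that
\[ QA=1-R,\qquad AQ=1-R',\]
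where $R$ and $R'$ are smoothing.

For $u\in W$ we now have $Bu=(BQ)Au+BRu$, which proves (a).
If smooth sections $f_j$ converge to $Au$ in $L^2$, then the smooth sections $Qf_j+Ru$ converge to $u$ in $W$, which proves (b).
Smoothing operators map bounded subsets of $L^2$ to relatively compact subsets of $\sm$.
Hence $R$ is compact on $W$ and $R'$ is compact on $L^2(F)$, which proves (c).

\QED

\begin{corollary}\label{corHomotopy}
The closures of all $w$-elliptic operators on sections of $E$ have the same domain $W$, with equivalent graph norms.
If $P_t$ is a polynomial in $t$ whose coefficients have weight $w$, and $P_t$ is $w$-elliptic for $0\le t\le1$, then ${\rm Index}\,P_0={\rm Index}\,P_1$.
\end{corollary}
{\bf Proof.}
For the first claim, apply (a) and (b) to two $w$-elliptic operators, in both orders.
Then (a) and (c) show that $P_t\colon W\to L^2(F)$ is a norm continuous path of bounded Fredholm operators.

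\QED

\section{The Deformation to an Elliptic Operator}\label{secPath}

Let $P$ be as in Theorem \ref{thmMain}. We write $\sigma=\sigma_H(P)$ and omit the variable $x$.
Put $r(\xi)=|\xi_H|^2+|\xi_N|$.
For $\tau>0$ and $\xi\neq 0$ we have
\begin{equation}\label{eqHom}
\sigma(\tau\xi_H,\tau^2\xi_N)=\tau^{2k}\sigma(\xi),\qquad |\sigma(\xi)^{-1}|\le C\,r(\xi)^{-k}.
\end{equation}
The inequality follows from the identity, because $\{r=1\}$ is compact.

Choose classical operators $\Lambda$ and $G$ on $E$, of orders $1$ and $-1$, with scalar principal symbols $|\xi|$ and $|\xi|^{-1}$.
Averaging $\Lambda$ with its formal adjoint, we make it formally self-adjoint.
Let $\nabla$ be a connection on $E$, let $\nabla_H\colon\sm(E)\to\sm(H^*\otimes E)$ be its leafwise part, and put
\[ L=\nabla_H^*\nabla_H+\Lambda .\]
Finally, let $T\colon\sm(E)\to\sm(F)$ be a classical operator of order zero with principal symbol $\sigma(\xi/|\xi|)$. It is elliptic in the ordinary sense.
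By Proposition \ref{propExamples}, the operators $G$, $L$, $T$ have weights $\lambda^{-1}$, $\ell$, $1$ and leading symbols $\lambda^{-1}$, $\ell$, $\sigma(\xi/\lambda)$, respectively.

Thus $P$ and $TL^k$ both have weight $w=\ell^k$.
By (\ref{eqHom}) their leading symbols are
\begin{equation}\label{eqEnds}
\sigma(\xi_H,\xi_N)\qquad\mbox{and}\qquad
\ell^k\sigma(\xi/\lambda)=\sigma\Big(\sqrt{\ell/\lambda^2}\;\xi_H,\;(\ell/\lambda)\,\xi_N\Big).
\end{equation}
The two differ only by the positive factors $\ell/\lambda^2$ and $\ell/\lambda$ inside $\sigma$.
We join each of these factors to $1$ by a straight line.

\begin{proposition}\label{propPath}
There is a polynomial $P_t$ in $t$, with coefficients of weight $w$, such that $P_0=P$, $P_1=TL^k$, and $P_t$ is $w$-elliptic for $0\le t\le1$.
\end{proposition}
{\bf Proof.}
Write $\sigma=\sigma_0+\cdots+\sigma_k$, where the polynomial $\sigma_j$ is homogeneous of degree $2j$ in $\xi_H$ and of degree $k-j$ in $\xi_N$.
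Using local frames and a partition of unity, express $\sigma_j$ as a finite sum of terms
\[ c\;\xi(X_1)\cdots\xi(X_{2j})\;\xi(Y_1)\cdots\xi(Y_{k-j}),\]
where $c$, $X_l$, $Y_l$ are smooth sections of ${\rm Hom}(E,F)$, $H$, $N$, respectively.
Replacing each factor $\xi(Z)$ by $-i\nabla_Z$ gives a differential operator $P^{(j)}$.
We apply Proposition \ref{propExamples}(b) to the factors $\nabla_{X_l}$ and Proposition \ref{propExamples}(a) to the factors $\nabla_{Y_l}$. This gives the first line of the following table.
The other two lines define $A_t$ and $B_t$, and their weights come from $\ell/\lambda^2\le C$ and $1\le\ell/\lambda$.
\[
\begin{array}{l|l|l}
\mbox{operator}&\mbox{weight}&\mbox{leading symbol}\\ \hline
\rule{0pt}{13pt}P^{(j)}&\ell^j\lambda^{k-j}&\sigma_j\\
A_t=1-t+t\,G^2L&1&a_t=1-t+t\,\ell/\lambda^2\\
B_t=1-t+t\,GL&\ell/\lambda&b_t=1-t+t\,\ell/\lambda
\end{array}
\]
Now define
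\[ V_t=\sum_{j=0}^k P^{(j)}\,A_t^{\,j}\,B_t^{\,k-j}.\]
This is a polynomial in $t$ whose coefficients have weight $\ell^j\lambda^{k-j}(\ell/\lambda)^{k-j}=w$.
For $0\le t\le 1$ its leading symbol is
\[ s_t=\sum_{j=0}^k\sigma_j\,a_t^j\,b_t^{k-j}=\sigma(\sqrt{a_t}\,\xi_H,\;b_t\,\xi_N).\]
In particular $s_0$ and $s_1$ are the two symbols (\ref{eqEnds}).
So $P-V_0$ and $TL^k-V_1$ have weight $w$ and leading symbol $0$, and
\[ P_t=V_t+(1-t)(P-V_0)+t\,(TL^k-V_1)\]
has the required endpoints and still has leading symbol $s_t$.

It remains to estimate $s_t^{-1}$. Let $|\xi|\ge1$.
Then $|\xi|\,r(\xi)\ge|\xi_H|^2+|\xi_N|^2$, that is, $r(\xi)\ge|\xi|$.
This gives both $r(\xi)\ge\ell/2$ and $r(\xi/|\xi|)\ge1$. Therefore
\begin{equation}\label{eqKey}
r(\sqrt{a_t}\,\xi_H,\;b_t\,\xi_N)=(1-t)\,r(\xi)+t\,\ell\;r(\xi/|\xi|)\;\ge\;\ell/2 .
\end{equation}
By (\ref{eqHom}), $s_t$ is invertible and $|s_t^{-1}|\le 2^kC/w$.

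\QED

\noindent{\bf Proof of Theorem \ref{thmMain}.}
By Propositions \ref{propFredholm} and \ref{propPath} the operator $P$ is Fredholm, and by Corollary \ref{corHomotopy} its index is that of the composition
\[ W\stackrel{L^k}{\longrightarrow}L^2(E)\stackrel{T}{\longrightarrow}L^2(F).\]
The operator $L^k$ has leading symbol $w$. It is therefore $w$-elliptic, and Fredholm on $W$.
It is also formally self-adjoint.
Since $\sm(E)$ is dense in $W$, a section $v\in L^2(E)$ is orthogonal to the range of $L^k$ exactly when $L^kv=0$ as a distribution, that is, when $v$ lies in the kernel of $L^k$ on $W$.
Hence $L^k$ has index zero, and
\[ {\rm Index}\,P={\rm Index}\,T+{\rm Index}\,L^k={\rm Index}\,T.\]
The symbols $\sigma(T)$ and $\sigma_H(P)$ are invertible off the zero section and agree on the unit sphere bundle, so they define the same class in $K^0(T^*M)$.
The theorem now follows from (\ref{eqAS}).

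\QED

\noindent{\bf Remark.}
Like the proof in [vE1], this proof takes the elliptic formula (\ref{eqAS}) as known. For differential operators that formula is the case $H=TM$ of the theorem.
The integrability of $H$ enters only through the existence of charts in which $\partial_1,\ldots,\partial_p$ span $H$, on which Proposition \ref{propExamples}(b) depends.
A contact structure has no such charts, and the argument does not apply to it.

\section*{References}

\begin{list}{}{\leftmargin=3.6em \labelwidth=3.1em \labelsep=0.5em \itemsep=2pt \parsep=0pt}

\item[{[AS1]}] M.\ F.\ Atiyah and I.\ M.\ Singer,
{\sl The index of elliptic operators I},
Ann.\ of Math.\ 87 (1968), 484--530.

\item[{[AS3]}] M.\ F.\ Atiyah and I.\ M.\ Singer,
{\sl The index of elliptic operators III},
Ann.\ of Math.\ 87 (1968), 546--604.

\item[{[Bo]}] L.\ Boutet de Monvel,
{\sl Hypoelliptic operators with double characteristics and related pseudo-differential operators},
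Comm.\ Pure Appl.\ Math.\ 27 (1974), 585--639.

\item[{[CM]}] A.\ Connes and H.\ Moscovici,
{\sl The local index formula in noncommutative geometry},
Geom.\ Funct.\ Anal.\ 5 (1995), 174--243.

\item[{[EM]}] C.\ L.\ Epstein and R.\ B.\ Melrose,
{\sl The Heisenberg algebra, index theory and homology},
unfinished manuscript.

\item[{[Ew]}] E.\ Ewert,
{\sl Pseudodifferential operators on filtered manifolds as generalized fixed points},
J.\ Noncommut.\ Geom.\ 17 (2023); arXiv:2110.03548.

\item[{[GK]}] M.\ Goffeng and A.\ Kuzmin,
{\sl Index theory of hypoelliptic operators on Carnot manifolds},
arXiv:2203.04717.

\item[{[H\"o1]}] L.\ H\"ormander,
{\sl Pseudo-differential operators and hypoelliptic equations},
Singular Integrals, Proc.\ Sympos.\ Pure Math.\ 10, AMS, 1967, 138--183.

\item[{[H\"o2]}] L.\ H\"ormander,
{\sl On the index of pseudodifferential operators},
Elliptische Differentialgleichungen, Band II, Akademie-Verlag, Berlin, 1971, 127--146.

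\item[{[Ka]}] G.\ Kasparov,
{\sl Coarse pseudo-differential calculus and index theory on manifolds with a tangent Lie structure},
arXiv:2409.19002.

\item[{[Mo]}] O.\ Mohsen,
{\sl On the index of maximally hypoelliptic differential operators},
arXiv:2201.13049.

\item[{[PR]}] D.\ Perrot and R.\ Rodsphon,
{\sl An equivariant index theorem for hypoelliptic operators},
arXiv:1412.5042.

\item[{[Sh]}] M.\ A.\ Shubin,
{\sl Pseudodifferential Operators and Spectral Theory},
second edition, Springer, 2001.

\item[{[vE1]}] E.\ van Erp,
{\sl The index of hypoelliptic operators on foliated manifolds},
J.\ Noncommut.\ Geom.\ 5 (2011), 107--124; arXiv:0811.1969.

\item[{[vE2]}] E.\ van Erp,
{\sl The Atiyah-Singer index formula for subelliptic operators on contact manifolds, Part I},
Ann.\ of Math.\ 171 (2010), 1647--1681.

\item[{[vE3]}] E.\ van Erp,
{\sl An index formula for the extended Heisenberg algebra of Epstein, Melrose and Mendoza},
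arXiv:1007.3532.

\item[{[vE4]}] E.\ van Erp,
{\sl Noncommutative topology and the world's simplest index theorem},
arXiv:1001.5299.

\end{list}

\end{document}
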